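\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Large Time Behavior of Hele-Shaw Flow with Linear Drift:\\ the Pressure Converges and the Density Scatters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large time behavior of all solutions of
$\partial_t u-\Delta p+\nabla\cdot(uV)=g(x,u)$, $u\in\sign(p)$, in a bounded domain with Dirichlet or mixed boundary conditions. This is the incompressible limit of the porous medium equation with drift, and the basic model of congested crowd motion. The Sobolev field $V$ need not be a gradient or monotone, the reaction $g$ is nonincreasing in $u$, and solutions may change sign. Orbits need not converge, and need not even be precompact in $L^1$. We prove that the pressure nevertheless always converges. We also prove that the density is asymptotic in $L^1$ to the sum of a stationary solution and a solution of the free continuity equation.

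\medskip
\noindent\textbf{MSC2020}: 35B40, 35K65, 35R35, 76D27, 47H20.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain. This paper is about the limit, as $t\to\infty$, of the solutions of
\begin{equation}\label{hs}
\partial_t u-\Delta p+\nabla\cdot(u\,V)=g(x,u),\qquad u\in\sign(p),\qquad\hbox{in }(0,\infty)\times\Omega .
\end{equation}
Here $\sign(r)=r/|r|$ for $r\ne0$ and $\sign(0)=[-1,1]$. Igbida built the $L^1$-theory of \eqref{hs} in \cite{IgHS}. In \cite{IgPM} he derived \eqref{hs}, on bounded time intervals, as the limit as $m\to\infty$ of
\begin{equation}\label{pm}
\partial_t u-\Delta(|u|^{m-1}u)+\nabla\cdot(u\,V)=g(x,u).
\end{equation}
For $u\ge0$, \eqref{hs} is the crowd model of \cite{MRS,MRSV}. The agents follow $V$ where they can, and the pressure $p$ corrects their velocity in the congested zone $[p\ne0]$. Solutions which change sign describe two species.

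Once the flow is known to be well posed, one wants to know what it eventually does. In particular, can the congestion oscillate forever? Think of a crowd that circulates along loops with bottlenecks. Each jam reshapes the stream that feeds the next one, so one might expect jams that grow and dissolve in turn. When $V$ is not a gradient, no energy is available to exclude this. Nor can one hope that $u(t)$ converges: outside the congested zone \eqref{hs} is a transport equation, and mass may rotate or mix for all time.

We show that this free transport is the only motion that survives. Every solution satisfies
\[
p(t)\longrightarrow P,\qquad u(t)=U+\T(t)w+o(1),
\]
where $(U,P)$ is a stationary solution and $\T(t)w$ solves $\partial_tz+\nabla\cdot(zV)=0$ without ever entering $[P\neq0]$. So, with time-independent data, the model cannot sustain waves of congestion.

\subsection{Historical notes}

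The incompressible limit with drift was studied in \cite{AKY,KPW,DS,IgPM}, among other works. Uniqueness for the limit problem is proved in \cite{DM} for monotone fields and in \cite{IgHS} for Sobolev fields. The large time results known to us for \eqref{hs} with drift concern $V=-\nabla\Phi$ with a convex potential $\Phi$. In that case the Wasserstein gradient flow structure gives convergence to the minimizer of the energy, see Alexander, Kim and Yao \cite{AKY} and also \cite{DMS}. We know of no result for a general field.

More is known when the pressure is a function of the density, as in \eqref{pm}. For gradient drifts we refer to \cite{BH,CJMTU}. Barbu and R\"ockner \cite{BR1} described $\omega$-limit sets of degenerate Fokker--Planck flows by means of the invariance principle of Dafermos and Slemrod \cite{DaSl}. Very recently they obtained convergence to equilibrium for a class of nonlinear Fokker--Planck equations with non-gradient drift \cite{BR2}. For \eqref{hs} this conclusion is false. The invariance principle does not apply either, because the $\omega$-limit set in $L^1$ can be empty (Section \ref{Sex}).

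Comparing a solution in $L^1$ with an ordered family of steady states is a classical idea for scalar conservation laws \cite{OR,AP,Dal}, and our proof starts from it. We use such a family to cut $u$ into thin bands. For large times the bands stop exchanging mass, and the $L^1$ modulus of continuity of $t\mapsto u(t)$ is shared among them. Suppose that the pressure drops near some point. Then each band in a whole range is switched off there, each at its own instant. We bound the loss of pressure of a band by the mass that it loses, at the edge of the congested zone, just after that instant. The test functions are potentials of nested congested zones. Their increments are orthogonal in $H^1$, so the bounds can be summed without any regularity of the free boundaries. The total drop is thus controlled by the modulus of continuity of $u$ over an arbitrarily short time, and must vanish. This argument (Proposition \ref{Pmono}) is the main new ingredient.

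\subsection{Assumptions, existence and uniqueness}

We work in the setting of \cite{IgHS}, with a bounded field defined on $\R^N$. Write $d(x)=\dist(x,\partial\Omega)$ and let $\nu$ be the outer normal. We assume throughout:
\begin{itemize}
\item[(H1)] $\Omega$ is bounded, connected and of class $C^2$, and $\partial\Omega$ is the disjoint union of $\Gamma_D$ and $\Gamma_N$. The part $\Gamma_D$ is nonempty and relatively open. The interface $\Gamma_0$ between the two parts is empty or is a compact $C^2$ submanifold of dimension $N-2$.
\item[(H2)] $V\in W^{1,2}_{loc}(\R^N)^N\cap L^\infty(\R^N)^N$ and $\nabla\cdot V\in L^\infty(\R^N)$. Moreover $V\cdot\nu\ge0$ on $\Gamma_D$, $V\cdot\nu=0$ on $\Gamma_N$, and $V\cdot\nabla d\le Cd$ a.e. in $\Omega$ near $\partial\Omega$.
\item[(H3)] $g:\Omega\times[-1,1]\to\R$ is bounded and measurable, and $g(x,\cdot)$ is nonincreasing and Lipschitz continuous, uniformly in $x$.
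\end{itemize}
For a Lipschitz field, the last condition in (H2) follows from $V\cdot\nu\ge0$. The boundary conditions are
\[
p=0\ \hbox{ on }\Gamma_D\ \hbox{(exits)},\qquad(\nabla p-uV)\cdot\nu=0\ \hbox{ on }\Gamma_N\ \hbox{(walls)}.
\]
The case $\Gamma_N=\emptyset$ is the one considered in \cite{IgPM}.

Let $H$ be the space of functions of $H^1(\Omega)$ which vanish on $\Gamma_D$, with norm $\|\nabla\cdot\|_2$ and dual $H'$. Let $K=\{v\in L^1(\Omega):|v|\le1\}$. Unlabelled space integrals are over $\Omega$, and densities are extended by $0$ outside $\Omega$. We write $a\vee b=\max(a,b)$, $a\wedge b=\min(a,b)$ and $a^\pm=(\pm a)\vee0$.

\begin{definition}
Let $f\in L^\infty((0,T)\times\Omega)$. A weak solution with source $f$ is a couple $(u,p)$ such that $p\in L^2(0,T;H)$, $u\in\sign(p)$ a.e., and
\begin{equation}\label{weak}
\frac d{dt}\int u\,\xi+\int(\nabla p-uV)\cdot\nabla\xi=\int f\xi\quad\hbox{in }\D'(0,T),\quad\hbox{for all }\xi\in H .
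\end{equation}
It is a solution if moreover $u\in C([0,T);L^1(\Omega))$. A solution of \eqref{hs} is a solution with source $g(\cdot,u)$ for every $T$. It is stationary if it does not depend on $t$.
\end{definition}

By \eqref{weak}, $u$ and $f$ determine $p$. We use the following known result.

\begin{theorem}[Igbida {\cite[Sections 2 and 3]{IgHS}}]\label{Twp}
For any $u_0\in K$ and any bounded source there is a solution with $u(0)=u_0$. It is the only weak solution that takes the datum $u_0$ weakly. If $u_1,u_2$ are solutions with sources $f_1,f_2$, then
\begin{equation}\label{comp}
\frac d{dt}\int(u_1-u_2)^+\le\int\kappa\,(f_1-f_2)\quad\hbox{in }\D'(0,T),
\end{equation}
for some $\kappa$ with $\chi_{[u_1>u_2]}\le\kappa\le\chi_{[u_1\ge u_2]}$.
\end{theorem}

By Picard iteration, \eqref{hs} then has a unique solution $u(t)=S(t)u_0$ for each $u_0\in K$. Since $g(x,\cdot)$ is nonincreasing,
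\begin{equation}\label{contr}
\|(S(t)v_1-S(t)v_2)^+\|_1\le\|(v_1-v_2)^+\|_1\qquad\hbox{for }v_1,v_2\in K .
\end{equation}
The fixed points of the semigroup $S$ are the densities of the stationary solutions. Finally, $(\T(t))_{t\in\R}$ denotes the group of positive isometries of $L^1(\R^N)$ which solves $\partial_tz+\nabla\cdot(zV)=0$ (see the Appendix).

\subsection{Large time results}

\begin{theorem}\label{Tmain}
Assume {\rm(H1)--(H3)}. Let $(u,p)$ be the solution of \eqref{hs} with datum $u_0\in K$. There exist a stationary solution $(U,P)$ and $w\in L^\infty(\Omega)$ such that, as $t\to\infty$,
\begin{gather}
\int_t^{t+1}\|\nabla p(s)-\nabla P\|_2^2\,ds\to0,\label{convp}\\
\|u(t)-U-\T(t)w\|_1\to0,\label{scat}\\
\frac1t\int_0^tu(s)\,ds\to U\quad\hbox{in }L^1(\Omega).\label{mean}
\end{gather}
The couple $(U+\T(t)w,P)$ is itself a solution of \eqref{hs}. Moreover, there is a function $0\le D\le2$, vanishing outside $\Omega\cap[P=0]$, such that
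\begin{equation}\label{inv}
\nabla\cdot(DV)=0\ \hbox{ in }\D'(\R^N)\qquad\hbox{and}\qquad|\T(t)w|\le D\ \hbox{ for all }t\in\R .
\end{equation}
\end{theorem}

The limits \eqref{convp}--\eqref{mean} determine $P$, $U$ and $w$ uniquely. Two consequences deserve mention.

\begin{corollary}\label{Cper}
The pressure of a time-periodic solution of \eqref{hs} does not depend on time.
\end{corollary}

\begin{corollary}\label{Cgrad}
Suppose that some $\Phi\in H^1(\Omega)$ satisfies $V\cdot\nabla\Phi<0$ a.e. in $\Omega\cap[V\ne0]$. Then every solution of \eqref{hs} converges in $L^1(\Omega)$ to a stationary solution. This applies to every gradient field satisfying {\rm(H2)}, without convexity.
\end{corollary}

\begin{remark}
In general the term $\T(t)w$ cannot be removed, and \eqref{convp} can fail if $g$ is increasing in $u$; see Section \ref{Sex}. The proof gives no rate of convergence.
\end{remark}

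\subsection{Plan of the paper}

Section \ref{Skato} proves strong compactness of the pressure and a Kato inequality up to the boundary. Section \ref{Sstat} constructs the family of stationary solutions and estimates their gradients. Section \ref{Slim} proves Theorem \ref{Tmain} and its corollaries. Section \ref{Sex} gives examples. The Appendix states the classical tools that we use.

\section{Compactness and Kato's inequality}\label{Skato}

The next two lemmas adapt known arguments; see \cite{DM,IgHS} for the first and \cite{Ja} for the use of the energy in the second.

\begin{lemma}\label{Lenergy}
A weak solution with source $f$ satisfies, for a.e. $t$,
\begin{equation}\label{energy}
\int|\nabla p|^2=\int\big(fp+V\cdot\nabla|p|\big).
\end{equation}
In particular $\|\nabla p(t)\|_2\le C(\|f\|_\infty+\|V\|_\infty)$.
\end{lemma}

\begin{proof}
We have $\partial_tu\in L^2(0,T;H')$ and $p(t)\,(u(t\pm h)-u(t))\le0$. Dividing by $h>0$ and letting $h\to0$ gives $\pm\langle\partial_tu,p\rangle\le0$ for a.e. $t$. It remains to test \eqref{weak} with $p(t)$ and to note that $u\nabla p=\nabla|p|$.
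\end{proof}

Set $\Theta(r)=(r\vee(-1))\wedge1$.

\begin{lemma}\label{Lcomp}
Let $I$ be a bounded interval. Suppose that $v_k\rightharpoonup v$, $v_k-\Theta(v_k)\to0$ and $f_k\to f$ in $L^2(I\times\Omega)$, with $f$ bounded, that $q_k\rightharpoonup q$ in $L^2(I;H)$, and that
\[
\partial_tv_k-\Delta q_k+\nabla\cdot(\Theta(v_k)V)=f_k
\]
with test functions in $H$. Suppose also that there are $\eps_k\to0$ and a bounded sequence $J_k$ in $L^2(I;H)$ such that $v_kq_k\ge|q_k|-\eps_k$, $\big|J_k-|q_k|\big|\le\eps_k$, and
\begin{equation}\label{enk}
\int_I\!\int|\nabla q_k|^2\le\eps_k|\Omega|+\int_I\!\int\big(f_kq_k+V\cdot\nabla J_k\big).
\end{equation}
Then $(v,q)$ is a weak solution with source $f$, and $q_k\to q$ strongly in $L^2(I;H)$.
\end{lemma}

By Lemma \ref{Lenergy}, this applies to sequences of weak solutions, with $\eps_k=0$ and $J_k=|q_k|$.

\begin{proof}
Clearly $|v|\le1$ and \eqref{weak} holds in the limit. Since $\partial_tv_k$ is bounded in $L^2(I;H')$, the Aubin--Lions lemma gives $v_k\to v$ in $L^2(I;H')$. Hence $\iint v_kq_k\to\iint vq$. Any weak limit $J$ of $J_k$ therefore satisfies $vq\le|q|\le J$ and $\iint J\le\iint vq$. So $vq=|q|=J$, and $(v,q)$ is a weak solution. Now \eqref{enk} and \eqref{energy} give $\limsup\iint|\nabla q_k|^2\le\iint|\nabla q|^2$.
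\end{proof}

We need a Kato inequality that contains $(p_1-p_2)^+$ and allows test functions which do not vanish on $\partial\Omega$. We deduce it from uniqueness.

\begin{proposition}[Kato's inequality]\label{Pkato}
Let $(u_1,p_1)$, $(u_2,p_2)$ be solutions with bounded sources $f_1,f_2$, and set $z=(u_1-u_2)^+$. For $0\le t_0<t_1<T$ and $0\le\xi\in C^1(\overline\Omega)$,
\begin{equation}\label{kato}
\int\big(z(t_1)-z(t_0)\big)\xi+\int_{t_0}^{t_1}\!\!\int\big(\nabla(p_1-p_2)^+-zV\big)\cdot\nabla\xi\le\int_{t_0}^{t_1}\!\!\int(f_1-f_2)^+\xi .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: approximation.} For $0<\eps<1$ define $\varphi_\eps$ by $\varphi_\eps(0)=0$ and $\varphi_\eps'(r)=\eps+\eps^{-1}\big((|r|-1)^+\wedge1\big)$. Set $j_\eps(s)=\int_0^s\Theta\circ\varphi_\eps^{-1}$. Then $|j_\eps'|\le1$ and
\[
|r-\Theta(r)|\le\sqrt\eps\,(1+|\varphi_\eps(r)|),\qquad r\varphi_\eps(r)\ge|\varphi_\eps(r)|-\eps,\qquad\big|j_\eps(s)-|s|\big|\le\eps .
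\]
Let $I=(t_0,t_1)$. For $i=1,2$, the uniformly parabolic problem
\[
\partial_tv_i-\Delta q_i+\nabla\cdot(\Theta(v_i)V)=f_i,\qquad q_i=\varphi_\eps(v_i),\qquad v_i(t_0)=u_i(t_0),
\]
has a solution $v_i\in L^2(I;H)\cap H^1(I;H')$, by linear theory and Schauder's fixed point theorem. Testing with $q_i$ gives \eqref{enk} with $J=j_\eps(q_i)$. So $q_i$ is bounded in $L^2(I;H)$ and $v_i$ is bounded in $H^1(I;H')$. By Lemma \ref{Lcomp} and the uniqueness in Theorem \ref{Twp}, as $\eps\to0$ we have $q_i\to p_i$ in $L^2(I;H)$, $\Theta(v_i)\rightharpoonup u_i$, and $v_i(t_1)\rightharpoonup u_i(t_1)$ in $H'$.

\emph{Step 2: the inequality for fixed $\eps$.} Put $v=v_1-v_2$, and test the difference of the equations with $\xi\,(1\wedge(v^+/\sigma))$. Since $\varphi_\eps'$ and $\Theta$ are Lipschitz continuous,
\begin{multline*}
\frac1\sigma\iint_{[0<v<\sigma]}\xi\,\big(\nabla(q_1-q_2)-(\Theta(v_1)-\Theta(v_2))V\big)\cdot\nabla v\\
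\ge-C_\eps\iint_{[0<v<\sigma]}\xi\,(1+|\nabla v_2|)\,|\nabla v| .
\end{multline*}
The right side tends to $0$ with $\sigma$. Thus, with $z_\eps=(\Theta(v_1)-\Theta(v_2))^+\le v^+$, we have for $t\in\overline I$
\begin{equation}\label{katoeps}
\int\big(v^+(t)-z(t_0)\big)\xi+\int_{t_0}^{t}\!\int\big(\nabla(q_1-q_2)^+-z_\eps V\big)\cdot\nabla\xi\le\int_{t_0}^{t}\!\int(f_1-f_2)^+\xi .
\end{equation}

\emph{Step 3: the limit.} Let $Z$ be a weak limit of $z_\eps$. By convexity, $Z\ge z$ and $\liminf\int v^+(t_1)\xi\ge\int z(t_1)\xi$. So \eqref{kato} holds with $ZV$ in place of $zV$. Taking $\xi=1$ in \eqref{katoeps}, we find for a.e. $t\in I$
\[
\|Z(t)-z(t)\|_1\le\int\big(z(t_0)-z(t)\big)+(t-t_0)\,|\Omega|\,\|f_1-f_2\|_\infty .
\]
Since $z$ is continuous in $L^1$, \eqref{kato} holds up to an error $o(t_1-t_0)$, uniformly for $t_0,t_1$ in a compact subset of $[0,T)$. Both sides of \eqref{kato} are additive with respect to the time interval. Summing over finer and finer partitions removes the error.
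\end{proof}

\section{Stationary problem}\label{Sstat}

\subsection{An ordered family of stationary solutions}

\begin{lemma}\label{Lext}
There are stationary solutions $(U_0,P_0)$ and $(U_1,P_1)$, with $U_0\le U_1$, such that every solution of \eqref{hs} satisfies
\begin{equation}\label{trap}
\|(u(t)-U_1)^+\|_1+\|(U_0-u(t))^+\|_1\to0\qquad\hbox{as }t\to\infty .
\end{equation}
There is $f\in L^\infty(\Omega)$ such that, for a.e. $x$, $g(x,r)=f(x)$ for all $r\in[U_0(x),U_1(x)]$.
\end{lemma}

\begin{proof}
Since $S(t)1\le1$, \eqref{contr} shows that $S(t)1$ is nonincreasing in $t$. It converges in $L^1$ to a fixed point $U_1$. Likewise $S(t)(-1)$ increases to a fixed point $U_0$. Then \eqref{trap} follows from $S(t)(-1)\le u(t)\le S(t)1$. Applied to $U_1$ and $U_0$, \eqref{comp} gives $\int(g(x,U_1)-g(x,U_0))\ge0$. The integrand is nonpositive, so it vanishes a.e.
\end{proof}

From now on $f$ denotes this function. By \eqref{trap}, every stationary density lies between $U_0$ and $U_1$ and has source $f$. Also $g(\cdot,u(t))\to f$ in $L^2(\Omega)$ for every solution.

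\begin{proposition}\label{Pchain}
There are stationary solutions $(U_\mu,P_\mu)$, $0\le\mu\le1$, joining those of Lemma \ref{Lext}, such that $U_\mu$ and $P_\mu$ are nondecreasing in $\mu$ and $(\mu,x)\mapsto P_\mu(x)$ is continuous on $[0,1]\times\overline\Omega$.
\end{proposition}

\begin{proof}
Let $b_\mu=U_0+\mu(U_1-U_0)$. Consider \eqref{hs} with the reaction $f+\eps(b_\mu-u)$. By \eqref{comp}, its semigroup contracts $K$ by the factor $e^{-\eps t}$. So it has a unique stationary solution $(U^\eps_\mu,P^\eps_\mu)$, and $U_0^\eps=U_0$, $U_1^\eps=U_1$. Using \eqref{comp} again,
\[
\int(U^\eps_\mu-U^\eps_\lambda)^+\le\int(b_\mu-b_\lambda)^+=(\mu-\lambda)^+\|U_1-U_0\|_1 .
\]
Hence, along some sequence $\eps\to0$, $U^\eps_\mu\rightharpoonup U_\mu$ for every $\mu$, and $\mu\mapsto U_\mu$ is nondecreasing and Lipschitz continuous in $L^1$. By the equation, $P_\mu^\eps$ converges to some $P_\mu$ weakly in $H$, hence strongly in $L^2$. So $U_\mu P_\mu=|P_\mu|$, and $(U_\mu,P_\mu)$ is stationary with source $f=g(\cdot,U_\mu)$.

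For $\xi\in H$ we have
\[
\int\nabla(P_\lambda-P_\mu)\cdot\nabla\xi=\int(U_\lambda-U_\mu)V\cdot\nabla\xi .
\]
If $\lambda<\mu$, then $U_\lambda=U_\mu$ a.e. on $[P_\lambda>P_\mu]$. Taking $\xi=(P_\lambda-P_\mu)^+$ gives $P_\lambda\le P_\mu$. The continuity follows from (A2) in the Appendix, applied to $P_\mu$ and to $P_\lambda-P_\mu$.
\end{proof}

\subsection{A gradient estimate}

The next result is needed only for solutions which change sign. Its first step uses a monotonicity formula to bound the gradient, following the idea of Alt, Caffarelli and Friedman \cite{ACF}.

\begin{proposition}\label{Pgrad}
There is $G\in L^2(\Omega)$ such that $|\nabla P_\mu|\le G$ a.e., for every $\mu\in[0,1]$.
\end{proposition}

\begin{proof}
Write $(U,P)=(U_\mu,P_\mu)$. All constants are independent of $\mu$. If $N=1$, then $(P'-UV)'=-f$, and by Lemma \ref{Lenergy} we may take $G$ constant. Let $N\ge2$ and $M=\|f\|_\infty+\|\nabla\cdot V\|_\infty$. On the open set $[P\ne0]$ the density is locally constant, so $|\Delta P|\le M$ there. Testing the equation with $\xi\,(1\wedge(P^\pm/\sigma))$ and letting $\sigma\to0$ gives $\Delta P^\pm\ge-M$ in $\D'(\Omega)$.

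\emph{Step 1.} We claim that if $P(x)\ne0$, $R\le1$ and $B_R(x)\subset\Omega$, then
\begin{equation}\label{int}
|\nabla P(x)|\le C\big(1+R^{-1}\osc_{B_R(x)}P\big).
\end{equation}
If $P$ has no zero in $B_{R/8}(x)$, this is the gradient estimate for Poisson's equation. Otherwise set
\[
v(y)=\frac{P(x+Ry)}{R+\osc_{B_R(x)}P},\qquad y\in B_1 .
\]
Then $|v|\le1$, $\Delta v^\pm\ge-M$, and $|\Delta v|\le M$ in $[v\ne0]$. Also $\Delta v=F_0+\nabla\cdot F_1$ with $|F_0|\le M$ and $|F_1|\le\|V\|_\infty$. Let $y_0$ be a zero of $v$ closest to $0$, let $r=2|y_0|<1/4$, and let $\ell$ be the mean of $\nabla v$ on $B_r(y_0)$. By (A4) and Morrey's inequality,
\[
\int_{B_r(y_0)}|\nabla v-\ell|^2\le Cr^N,\qquad|v(y)-\ell\cdot(y-y_0)|\le C_1r\quad\hbox{in }B_r(y_0).
\]
If $|\ell|>2C_1$, then $\pm v>0$ on the cap of $B_r(y_0)$ where $\pm\ell\cdot(y-y_0)>|\ell|r/2$. Therefore, for both signs,
\[
\frac1{r^2}\int_{B_r(y_0)}\frac{|\nabla v^\pm|^2}{|y-y_0|^{N-2}}\,dy\ge c|\ell|^2-C .
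\]
By (A5), applied in $B_{1/2}(y_0)$, the product of these two quantities is bounded. So $|\ell|\le C$ in all cases, and $|v|\le Cr$ in $B_{r/2}(0)\subset B_r(y_0)$. Since $|\Delta v|\le M$ in $B_{r/2}(0)$, we get $|\nabla v(0)|\le C$. This is \eqref{int}.

\emph{Step 2.} Take $\gamma$ and $r_0$ from (A2) and (A3). Set $\varrho(x)=r_0\wedge\dist(x,\Gamma_0)$, with $\varrho=r_0$ if $\Gamma_0=\emptyset$, and set $R=\frac12(r_0\wedge d(x))$. These two estimates give $\osc_{B_R(x)}P\le C(R/\varrho)^{3/4}\varrho^\gamma$. As $\nabla P=0$ a.e. on $[P=0]$, \eqref{int} yields
\[
|\nabla P|\le G:=C\big(1+d^{-1/4}\varrho^{\gamma-3/4}\big)\qquad\hbox{a.e. in }\Omega .
\]
Since $\Gamma_0$ has codimension two, $\int_{[\varrho<r]}d^{-1/2}\le Cr^{3/2}$ for $r\le r_0$. The shell $[r/2\le\varrho<r]$ thus contributes at most $Cr^{2\gamma}$ to $\int G^2$. Summing over dyadic shells shows that $G\in L^2(\Omega)$.
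\end{proof}

\section{The limit as $t\to\infty$}\label{Slim}

Fix a solution $(u,p)$ of \eqref{hs}. By \eqref{contr},
\begin{equation}\label{modulus}
\|u(t+r)-u(t)\|_1\le\omega(r):=\|u(r)-u_0\|_1\qquad\hbox{for }t,r\ge0,
\end{equation}
and $\omega(r)\to0$ as $r\to0$.

\subsection{Limit couples}

Given $\tau_k\to\infty$, set $(u_k,p_k)(t)=(u,p)(\tau_k+t)$. By Lemmas \ref{Lenergy}, \ref{Lcomp} and \ref{Lext}, along a subsequence,
\[
u_k\rightharpoonup\tilde u\ \hbox{ weakly-$*$ in }L^\infty,\qquad p_k\to\tilde p\ \hbox{ in }L^2_{loc}([0,\infty);H)\hbox{ and a.e.}
\]
The couple $(\tilde u,\tilde p)$ is a weak solution with source $f$, and $U_0\le\tilde u\le U_1$. We call it a \emph{limit couple}. In general $u_k$ does not converge strongly. However,
\begin{equation}\label{sat}
u_k\to1\ \hbox{ a.e. on }[\tilde p>0],\qquad u_k\to-1\ \hbox{ a.e. on }[\tilde p<0].
\end{equation}
We pass to further subsequences without mention. This does not change $(\tilde u,\tilde p)$.

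\begin{lemma}\label{Llim}
Let $(U,P)$ be a stationary solution, and let $Z_\pm$ be weak-$*$ limits of $(u_k-U)^\pm$. Then, for every $\xi\in H^1(\Omega)$,
\begin{equation}\label{eqZ}
\frac d{dt}\int Z_\pm\,\xi+\int\big(\nabla(\tilde p-P)^\pm-Z_\pm V\big)\cdot\nabla\xi=0\qquad\hbox{in }\D'(0,\infty).
\end{equation}
In particular, $Z_+=0$ implies $\tilde p\le P$, and $Z_-=0$ implies $\tilde p\ge P$.
\end{lemma}

\begin{proof}
Let $E_k(t,\xi)$ be the left side of \eqref{kato} for the pair $u_k,U$ on $[0,t]$. Since $g(\cdot,u_k)\to f$, we have $\limsup_kE_k(t,\xi)\le0$ for $0\le\xi\in C^1(\overline\Omega)$. Also $E_k(t,1)\to0$, because $\int(u(s)-U)^+$ is nonincreasing in $s$. Using the test functions $\|\xi\|_\infty\pm\xi$, we get $E_k(t,\xi)\to0$ for all $\xi\in C^1(\overline\Omega)$, boundedly for $t$ in bounded sets. Differentiating in $t$ gives \eqref{eqZ} for $Z_+$, and it extends to $H^1(\Omega)$ by density. For $Z_-$, exchange the roles of $u_k$ and $U$.
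\end{proof}

By \eqref{trap} it follows that $P_0\le\tilde p\le P_1$. Let $O_\mu=\{x\in\Omega:P_\mu(x)>0\}$. These open sets increase with $\mu$. We call a ball rational if its center and radius are rational.

\begin{lemma}\label{Lrigid}
For a.e. $t>0$ the following hold.
\begin{enumerate}
\item For each rational $\mu\in[0,1]$ and each connected component $\mathcal C$ of $O_\mu$, either $\tilde p(t)>P_\mu$ a.e. in $\mathcal C$, or $\tilde p(t)\le P_\mu$ a.e. in $\mathcal C$.
\item $|\nabla\tilde p(t)|\le G$ a.e. in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $O_\mu$ we have $U_\mu=1$, so $(u_k-U_\mu)^+=0$ there. By \eqref{eqZ}, $(\tilde p(t)-P_\mu)^+$ is harmonic in $O_\mu$ for a.e. $t$. The strong maximum principle gives the first assertion.

Let $\lambda$ be rational and let $B\subset O_\lambda$ be a rational ball. Let $\bar\mu$ be the supremum of $\lambda$ and of the rational $\mu\ge\lambda$ such that $\tilde p(t)>P_\mu$ in $B$. The first assertion, the bound $\tilde p\le P_1$ and the continuity in $\mu$ give $\tilde p(t)\vee P_\lambda=P_{\bar\mu}$ a.e. in $B$. So $|\nabla\tilde p(t)|\le G$ a.e. on $B\cap[\tilde p(t)\ge P_\lambda]$. These countably many sets cover $[\tilde p(t)>0]$ up to a null set. Indeed, at such a point $x$ we take $\lambda=0$ if $P_0(x)>0$, and otherwise we choose $\lambda$ with $0<P_\lambda(x)<\tilde p(t,x)$. The set $[\tilde p(t)<0]$ is handled by the symmetry
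\begin{equation}\label{sym}
(u,\ p,\ g(x,r),\ U_\mu,\ P_\mu)\longmapsto(-u,\ -p,\ -g(x,-r),\ -U_{1-\mu},\ -P_{1-\mu}).
\end{equation}
On the remaining set $[\tilde p(t)=0]$ the gradient vanishes a.e.
\end{proof}

\subsection{The limit pressure cannot drop}

\begin{proposition}\label{Pmono}
For every limit couple, $\tilde p^+$ and $\tilde p^-$ are nondecreasing in $t$, outside a null set of times.
\end{proposition}

\begin{proof}
By \eqref{sym} it suffices to consider $\tilde p^+$.

\emph{Step 1: reduction.} For rational $\lambda$ and a rational ball $B\subset O_\lambda$, set
\[
a(t)=\int_B\tilde p(t)\vee P_\lambda,\qquad A(\mu)=\int_BP_\mu .
\]
We shall prove that $a(t')\le a(t'')$ whenever $0<t'<t''$ are Lebesgue points of $a$.

This is enough. Indeed, by Lebesgue's differentiation theorem it implies that, for $t'<t''$ outside a null set and all rational $\lambda$,
\[
\tilde p(t')\vee P_\lambda\le\tilde p(t'')\vee P_\lambda\qquad\hbox{a.e. in }O_\lambda .
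\]
Suppose $\tilde p^+(t'',x)<\tilde p(t',x)$. Since $P_0\le\tilde p\le P_1$, there is a rational $\lambda$ with $\tilde p^+(t'',x)<P_\lambda(x)<\tilde p(t',x)$. The last display shows that such points $x$ form a null set.

Assume then, for contradiction, that $a(t'')<a(t')$. The function $A$ is continuous and nondecreasing, and $A(\lambda)\le a\le A(1)$. So there are rational numbers $\lambda\le\alpha<\beta\le1$ such that
\[
a(t'')<A(\alpha)<A(\beta)<a(t').
\]
For $n\ge1$ and $0\le i\le n$, set $\mu_i=\alpha+i(\beta-\alpha)/n$. Write $U^i=U_{\mu_i}$, $P^i=P_{\mu_i}$ and $A^i=A(\mu_i)$. Let $\mathcal C^i$ be the component of $O_{\mu_i}$ that contains $B$. Then $\mathcal C^{i-1}\subset\mathcal C^i$.

\emph{Step 2: the bands.} For $1\le i\le n$, define
\[
\Pi_iv=(v\vee U^{i-1})\wedge U^i,\qquad\pi_i=(\tilde p\vee P^{i-1})\wedge P^i .
\]
Let $y_i$ be a weak-$*$ limit of $U^i-\Pi_iu_k=(u_k-U^i)^--(u_k-U^{i-1})^-$. Subtracting two instances of \eqref{eqZ}, we get
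\begin{equation}\label{eqy}
\frac d{dt}\int y_i\,\xi+\int\big(\nabla(P^i-\pi_i)-y_iV\big)\cdot\nabla\xi=0\qquad\hbox{for }\xi\in H^1(\Omega).
\end{equation}
In particular we may take $y_i$ weakly continuous in $t$. From the definition and \eqref{sat},
\begin{equation}\label{propy}
\begin{gathered}
0\le y_i\le U^i-U^{i-1}\le2,\\
y_i=0\ \hbox{ on }[\tilde p>0],\qquad y_i=U^i-U^{i-1}\ \hbox{ on }[\tilde p<0].
\end{gathered}
\end{equation}

\emph{Step 3: the bands share the modulus of continuity.} We claim that for each $r\ge0$ there are numbers $\delta_i(r)$ such that
\begin{equation}\label{share}
\sup_{t\ge0}\|y_i(t+r)-y_i(t)\|_1\le\delta_i(r),\qquad\sum_{i=1}^n\delta_i(r)\le\omega(r).
\end{equation}
It is essential that the supremum in $t$ is taken before the sum.

Set $\hat u(t)=u(t+r)\vee u(t)$ and $\check u(t)=u(t+r)\wedge u(t)$. By \eqref{contr}, $\hat u(t+s)\le S(s)\hat u(t)$ and $\check u(t+s)\ge S(s)\check u(t)$. Hence $\int(\hat u(t)-U)^+$ and $\int(\check u(t)-U)^-$ are nonincreasing in $t$, for every stationary density $U$. Now
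\begin{align*}
|\Pi_iu(t+r)-\Pi_iu(t)|&=\Pi_i\hat u(t)-\Pi_i\check u(t),\\
\Pi_i\hat u&=U^{i-1}+(\hat u-U^{i-1})^+-(\hat u-U^i)^+,\\
\Pi_i\check u&=U^i-(\check u-U^i)^-+(\check u-U^{i-1})^- .
\end{align*}
So the limit $\delta_i(r)=\lim_{t\to\infty}\|\Pi_iu(t+r)-\Pi_iu(t)\|_1$ exists. By weak lower semicontinuity, $\|y_i(t+r)-y_i(t)\|_1\le\delta_i(r)$ for a.e. $t$, and then for all $t$ by weak continuity. The second inequality in \eqref{share} follows from \eqref{modulus}, since $\sum_i|\Pi_iv-\Pi_iv'|\le|v-v'|$.

\emph{Step 4: orthogonal test functions.} Let $H_i$ be the closed subspace of functions of $H$ that vanish a.e. outside $\mathcal C^i$. Define $\psi_i\in H_i$ by
\[
\int\nabla\psi_i\cdot\nabla\phi=\int_B\phi\qquad\hbox{for all }\phi\in H_i .
\]
Taking $\phi=\psi_i^-$ shows that $\psi_i\ge0$. Since $H_{i-1}\subset H_i$, the function $\psi_{i-1}$ is the orthogonal projection of $\psi_i$ on $H_{i-1}$. With $e_i=\|\nabla(\psi_i-\psi_{i-1})\|_2$, this gives
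\begin{equation}\label{orth}
\sum_{i=1}^ne_i^2\le\|\nabla\psi_n\|_2^2\le C_0^2,
\end{equation}
where $C_0$ depends only on $\Omega$ and $\Gamma_D$.

For a.e. $t$, the function $\phi=(P^i)^+-\pi_i^+(t)$ belongs to $H$, and $0\le\phi\le(P^i)^+$. We claim that $\phi\chi_{\mathcal C^i}\in H_i$, with gradient $\chi_{\mathcal C^i}\nabla\phi$. This is clear for $\phi\wedge(P^i-\sigma)^+$, which vanishes near $\Omega\cap\partial\mathcal C^i$, and it follows for $\phi$ by letting $\sigma\to0$.

On $\mathcal C^i$ we have $P^i-\pi_i=\phi+\pi_i^-$. On $\mathcal C^{i-1}\supset B$ we have $\pi_i^-=0$ and $y_i=0$. Taking $\xi=\psi_i$ in \eqref{eqy}, we therefore obtain
\[
\frac d{dt}\int y_i\psi_i+\int_B(P^i-\pi_i)=\int_{\mathcal C^i\setminus\mathcal C^{i-1}}F_i\cdot\nabla\psi_i,\qquad F_i:=y_iV-\nabla\pi_i^- .
\]
As $\nabla\psi_{i-1}=0$ a.e. outside $\mathcal C^{i-1}$, it follows that
\begin{equation}\label{key}
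\frac d{dt}\int y_i\psi_i+\int_B(P^i-\pi_i)\le e_i\,\|F_i\|_{L^2(\mathcal C^i)} .
\end{equation}

\emph{Step 5: the switching times.} Let $s_i$ be the essential supremum of the set $\{t\in(0,t''):a(t)>A^i\}$. This set has density one at $t'$, so $t'\le s_i\le t''$. For a.e. $t$ in this set, Lemma \ref{Lrigid} gives $\tilde p(t)>P^i>0$ in $\mathcal C^i$, and so $y_i(t)=0$ in $\mathcal C^i$. By continuity in $t$,
\begin{equation}\label{on}
y_i(s_i)=0\qquad\hbox{a.e. in }\mathcal C^i .
\end{equation}
Together with \eqref{share}, this gives
\begin{equation}\label{small}
\sum_{i=1}^n\int_{\mathcal C^i}y_i(s_i+r)\le\omega(r)\qquad\hbox{for }r\ge0 .
\end{equation}

Next consider $\Lambda_i(r)=\mathcal C^i\cap[\pi_i(s_i+r)<0]$. On this set $\tilde p(s_i+r)<0$ and $P^{i-1}<0<P^i$. So the sets $\Lambda_1(r),\dots,\Lambda_n(r)$ are pairwise disjoint, and for a.e. $r$, \eqref{propy} gives $y_i(s_i+r)=2$ on $\Lambda_i(r)$. By \eqref{small}, their union has measure at most $\omega(r)$. Moreover $|\nabla\pi_i|\le G$, by Proposition \ref{Pgrad} and Lemma \ref{Lrigid}. We conclude that, for a.e. $r>0$,
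\[
\sum_{i=1}^n\|F_i(s_i+r)\|^2_{L^2(\mathcal C^i)}\le\theta(r)^2:=4\|V\|_\infty^2\,\omega(r)+2\sup_{|E|\le\omega(r)}\int_EG^2 .
\]
The function $\theta$ does not depend on $n$, and $\theta(r)\to0$ as $r\to0$.

Integrate \eqref{key} over $(s_i,s_i+2h)$. The term $\int y_i\psi_i$ vanishes at $s_i$ by \eqref{on}, and it is nonnegative at $s_i+2h$. Summing over $i$, and using the Cauchy--Schwarz inequality and \eqref{orth}, we get
\begin{equation}\label{upper}
\sum_{i=1}^n\int_{s_i}^{s_i+2h}\!\!\int_B(P^i-\pi_i)\le C_0\int_0^{2h}\theta(r)\,dr .
\end{equation}

\emph{Step 6: the contradiction.} For a.e. $t$ with $a(t)\le A^{i-1}$, Lemma \ref{Lrigid} gives $\tilde p(t)\le P^{i-1}$ in $B$. At such times
\[
\int_B(P^i-\pi_i(t))=A^i-A^{i-1}.
\]
Let $m_i$ be the measure of $\{t\in(0,t''):A^{i-1}<a(t)\le A^i\}$, so that $\sum_im_i\le t''$. Since $t''$ is a Lebesgue point, for all small $h$ we have $a<A(\alpha)$ on at least half of $(t'',t''+h)$. For such $h$ we claim that
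\[
\big|\{t\in(s_i,s_i+2h):a(t)\le A^{i-1}\}\big|\ge h/2-m_i .
\]
If $s_i+h\le t''$, this holds because $a\le A^i$ a.e. in $(s_i,s_i+h)$. Otherwise it holds because $(s_i,s_i+2h)$ contains $(t'',t''+h)$. Since $P^i-\pi_i\ge0$, \eqref{upper} now yields
\[
\frac h2\big(A(\beta)-A(\alpha)\big)-t''\max_{1\le i\le n}(A^i-A^{i-1})\le C_0\int_0^{2h}\theta(r)\,dr .
\]
Let $n\to\infty$, divide by $h$, and let $h\to0$. We obtain $A(\beta)\le A(\alpha)$, a contradiction.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[\textbf{Proof of Theorem \ref{Tmain}}]
\emph{Step 1: a limit couple with stationary pressure.} Choose $\tau_k\to\infty$ so that
\[
\int_{\tau_k}^{\tau_k+1}\!\!\int|p|\ \longrightarrow\ \limsup_{t\to\infty}\int_t^{t+1}\!\!\int|p| .
\]
A corresponding limit couple satisfies $\int_t^{t+1}\!\int|\tilde p|\le\int_0^1\!\int|\tilde p|$ for all $t\ge0$. By Proposition \ref{Pmono}, $\tilde p^+$ and $\tilde p^-$ must then be independent of $t$. Write $\tilde p=P$.

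\emph{Step 2: trapping between two states with pressure $P$.} Let $\mathcal E$ be the set of $U$ such that $(U,P)$ is a stationary solution. It is defined by $U_0\le U\le U_1$, $U\in\sign(P)$, and the linear equation with source $f$. So it is convex and weakly-$*$ compact. It is nonempty, since it contains every weak limit of $t^{-1}\int_0^t\tilde u$ as $t\to\infty$. Let $\overline U$ maximize and $\underline U$ minimize $\int U$ on $\mathcal E$.

The quantity $\int(u(t)-\overline U)^+$ decreases to a limit $c\ge0$. Let $Z$ be a weak-$*$ limit of $(u_k-\overline U)^+$ along the sequence of Step 1. Then $\int Z(t)=c$ for a.e. $t$, and $0\le Z\le U_1-\overline U$. By \eqref{sat}, $Z=0$ on $[P\ne0]$. By \eqref{eqZ},
\[
\frac d{dt}\int Z\xi=\int ZV\cdot\nabla\xi\qquad\hbox{for }\xi\in H^1(\Omega).
\]
So if $\overline Z$ is a weak limit of $t^{-1}\int_0^tZ$, then $\overline U+\overline Z\in\mathcal E$ and $\int\overline Z=c$. The choice of $\overline U$ forces $c=0$. Arguing in the same way with $\underline U$, we get
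\begin{equation}\label{trap2}
\eta(t):=\|(u(t)-\overline U)^+\|_1+\|(\underline U-u(t))^+\|_1\to0\qquad\hbox{as }t\to\infty .
\end{equation}
In particular $\underline U\le\overline U$. By \eqref{trap2} and Lemma \ref{Llim}, \emph{every} limit couple has pressure $P$. This proves \eqref{convp}.

\emph{Step 3: scattering.} The function $D=\overline U-\underline U$ vanishes on $[P\ne0]$. Apply \eqref{kato} to $\overline U$ and $\underline U$, with the test functions $\|\xi\|_\infty\pm\xi$. This gives $\int DV\cdot\nabla\xi=0$ for all $\xi\in C^1(\overline\Omega)$. Thus $\nabla\cdot(DV)=0$ in $\D'(\R^N)$, and $\T(t)D=D$ for all $t\in\R$ by (A1).

Let $0\le z\le D$. By positivity, $0\le\T(t)z\le D$ for all $t\in\R$. So $\underline U+\T(t)z$ lies between $\underline U$ and $\overline U$. It belongs to $\sign(P)$, and $g(\cdot,\underline U+\T(t)z)=f$. It is therefore a solution of \eqref{hs} with pressure $P$, that is,
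\begin{equation}\label{affine}
S(t)(\underline U+z)=\underline U+\T(t)z .
\end{equation}
For integers $j\ge1$ set
\[
z_j=\T(-j)\big((u(j)\vee\underline U)\wedge\overline U-\underline U\big).
\]
Then $0\le z_j\le D$. By \eqref{contr} and \eqref{affine},
\[
\|u(t)-\underline U-\T(t)z_j\|_1\le\eta(j)\qquad\hbox{for }t\ge j .
\]
As $\T(t)$ is an isometry, $\|z_j-z_l\|_1\le\eta(j)+\eta(l)$. Hence $z_j$ converges in $L^1$ to some $z$ with $0\le z\le D$, and $\|u(t)-\underline U-\T(t)z\|_1\to0$.

The means $t^{-1}\int_0^t\T(s)z\,ds$ lie between $0$ and $D$, so they are weakly precompact in $L^1$. By the mean ergodic theorem they converge strongly to a fixed point $z^*$ of $\T$, with $0\le z^*\le D$. Set $U=\underline U+z^*$ and $w=z-z^*$. By \eqref{affine}, $(U,P)$ is stationary and $(U+\T(t)w,P)$ is a solution. Finally, \eqref{scat}, \eqref{mean} and \eqref{inv} hold by construction.
\end{proof}

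\begin{proof}[\textbf{Proof of Corollaries \ref{Cper} and \ref{Cgrad}}]
The first follows from \eqref{convp}. For the second, \eqref{inv} gives $\int DV\cdot\nabla\Phi=0$, so $DV=0$ a.e. Then $wV=0$, and $\T(t)w=w$ for all $t$. By \eqref{scat} and \eqref{mean}, $w=0$.
\end{proof}

\section{Examples}\label{Sex}

Here $\Omega$ is the unit disc of $\R^2$ and $\Gamma_N=\emptyset$. We write $x^\perp=(-x_2,x_1)$, and $R_s$ is the rotation by the angle $s$. The fields are cut off far from $\Omega$.

\medskip\noindent\textbf{1. A jam together with an orbit that is not precompact.} Let $g=0$ and
\[
V=(1+|x|^2)\,x^\perp-\zeta(|x|)\,x,
\]
where $\zeta$ is smooth, equals $1$ on $[0,1/4]$ and vanishes on $[1/2,\infty)$. Let $0<r\le1/4$, and let $v\in K$ vanish in $B_{1/2}$. Then
\[
u(t,x)=\chi_{B_r}(x)+v\big(R_{-(1+|x|^2)t}\,x\big),\qquad p(x)=\tfrac12(r^2-|x|^2)^+,
\]
solves \eqref{hs}. As $t\to\infty$, $u(t)$ converges weakly to the angular mean of $u(0)$, while $\|u(t)\|_2$ is constant. If $v$ is not radial, no sequence $u(t_k)$ with $t_k\to\infty$ converges in $L^1$. In this example both $P$ and $w$ are nonzero.

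\medskip\noindent\textbf{2. An increasing reaction.} Let $V=x^\perp$ and $g(x,u)=u$. Let $U=x_1/|x_1|$, and let $P\in H^1_0(\Omega)$ solve $-\Delta P=U$. By odd symmetry and the maximum principle, $U\in\sign(P)$. Hence $(U\circ R_{-t},P\circ R_{-t})$ solves \eqref{hs}, and its pressure rotates forever. So the monotonicity in (H3) cannot be dropped.

\medskip\noindent\textbf{3. The order of the limits.} Let $V=x^\perp$ and $g=0$. In the rotating frame, \eqref{pm} is the Dirichlet problem for the porous medium equation without drift. Its solutions tend to $0$ as $t\to\infty$, for each $m$ (see \cite{Va}). In contrast, the solution of \eqref{hs} is $u_0\circ R_{-t}$. So the convergence in \cite{IgPM} is not uniform on $(0,\infty)$, and the large time behavior of \eqref{hs} cannot be read off from that of \eqref{pm}.

\section{Appendix}

\subsection{Reminder on the continuity equation}

\begin{itemize}
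\item[(A1)] (DiPerna--Lions \cite{DL}) Under (H2), for each $z_0\in L^1\cap L^\infty(\R^N)$ the equation $\partial_tz+\nabla\cdot(zV)=0$ has a unique solution in $L^\infty_{loc}(\R;L^1\cap L^\infty(\R^N))$ with $z(0)=z_0$. The maps $\T(t):z_0\mapsto z(t)$ extend to a strongly continuous group of positive linear isometries of $L^1(\R^N)$.
\end{itemize}

\subsection{Reminder on elliptic estimates}

In (A2) and (A3), assume (H1) and let $P\in H$ satisfy $\int\nabla P\cdot\nabla\xi=\int(F_0\xi+F_1\cdot\nabla\xi)$ for all $\xi\in H$, with $F_0,F_1$ bounded.
\begin{itemize}
\item[(A2)] (H\"older continuity for the mixed problem \cite{St,ER}) There is $\gamma\in(0,3/4)$ such that
\[
\|P\|_{C^\gamma(\overline\Omega)}\le C(\|F_0\|_{2N}+\|F_1\|_{2N}).
\]
\item[(A3)] There is $r_0\in(0,1)$ such that, if $x\in\Omega$, $2R\le r\le r_0$ and $B_r(x)\cap\Gamma_0=\emptyset$, then
\[
\osc_{\Omega\cap B_R(x)}P\le C(R/r)^{3/4}\big(\osc_{\Omega\cap B_r(x)}P+r\|F_0\|_\infty+r\|F_1\|_\infty\big).
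\]
This is the scaled local $W^{1,4N}$ estimate for the Dirichlet and Neumann problems, combined with Morrey's inequality.
\item[(A4)] (Calder\'on--Zygmund and John--Nirenberg) Let $v\in H^1\cap L^\infty(B_1)$ satisfy $\Delta v=F_0+\nabla\cdot F_1$. If $\ell$ is the mean of $\nabla v$ on a ball $B\subset B_{1/2}$, then
\[
\Big(\frac1{|B|}\int_B|\nabla v-\ell|^{2N}\Big)^{1/(2N)}\le C\big(\|v\|_\infty+\|F_0\|_\infty+\|F_1\|_\infty\big).
\]
\item[(A5)] (Caffarelli--Jerison--Kenig \cite{CJK}; see also \cite[Chapter 2]{PSU}) Let $N\ge2$. Let $v_1,v_2\ge0$ be continuous in $B_1$, with $v_1v_2=0$, $v_1(0)=v_2(0)=0$ and $\Delta v_i\ge-1$. Then, for $0<r\le1/2$,
\[
\prod_{i=1}^2\frac1{r^2}\int_{B_r}\frac{|\nabla v_i|^2}{|y|^{N-2}}\,dy\le C\big(1+\|v_1\|_{L^2(B_1)}^2+\|v_2\|^2_{L^2(B_1)}\big)^2 .
\]
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AKY} D. Alexander, I. Kim, Y. Yao, Quasi-static evolution and congested crowd transport, \emph{Nonlinearity} 27 (2014), 823--858.

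\bibitem{ACF} H. W. Alt, L. A. Caffarelli, A. Friedman, Variational problems with two phases and their free boundaries, \emph{Trans. Amer. Math. Soc.} 282 (1984), 431--461.

\bibitem{AP} E. Audusse, B. Perthame, Uniqueness for scalar conservation laws with discontinuous flux via adapted entropies, \emph{Proc. Roy. Soc. Edinburgh A} 135 (2005), 253--265.

\bibitem{BR1} V. Barbu, M. R\"ockner, The invariance principle for nonlinear Fokker--Planck equations, \emph{J. Differential Equations} 315 (2022), 200--221.

\bibitem{BR2} V. Barbu, M. R\"ockner, Large time behaviour of solutions to nonlinear Fokker--Planck equations and the convergence to equilibrium, arXiv:2612.37110.

\bibitem{BH} M. Bertsch, D. Hilhorst, A density dependent diffusion equation in population dynamics: stabilization to equilibrium, \emph{SIAM J. Math. Anal.} 17 (1986), 863--883.

\bibitem{CJK} L. A. Caffarelli, D. Jerison, C. E. Kenig, Some new monotonicity theorems with applications to free boundary problems, \emph{Ann. of Math.} 155 (2002), 369--404.

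\bibitem{CJMTU} J. A. Carrillo, A. J\"ungel, P. A. Markowich, G. Toscani, A. Unterreiter, Entropy dissipation methods for degenerate parabolic problems and generalized Sobolev inequalities, \emph{Monatsh. Math.} 133 (2001), 1--82.

\bibitem{DaSl} C. M. Dafermos, M. Slemrod, Asymptotic behavior of nonlinear contraction semigroups, \emph{J. Funct. Anal.} 13 (1973), 97--106.

\bibitem{Dal} A.-L. Dalibard, Long time behaviour of viscous scalar conservation laws, arXiv:0812.1627.

\bibitem{DMS} N. David, A. R. M\'esz\'aros, F. Santambrogio, Improved convergence rates for the Hele-Shaw limit in the presence of confining potentials, arXiv:2405.07227.

\bibitem{DS} N. David, M. Schmidtchen, On the incompressible limit for a tumour growth model incorporating convective effects, \emph{Comm. Pure Appl. Math.} 77 (2024).

\bibitem{DM} S. Di Marino, A. R. M\'esz\'aros, Uniqueness issues for evolution equations with density constraints, \emph{Math. Models Methods Appl. Sci.} 26 (2016), 1761--1783.

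\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{ER} A. F. M. ter Elst, J. Rehberg, H\"older estimates for second-order operators on domains with rough boundary, \emph{Adv. Differential Equations} 20 (2015), 299--360.

\bibitem{IgHS} N. Igbida, $L^1$-theory for Hele-Shaw flow with linear drift, \emph{Math. Models Methods Appl. Sci.} 33 (2023), 1545--1576.

\bibitem{IgPM} N. Igbida, $L^1$-theory for incompressible limit of reaction-diffusion porous medium flow with linear drift, arXiv:2112.10411.

\bibitem{Ja} M. Jacobs, Existence of solutions to reaction cross diffusion systems, \emph{SIAM J. Math. Anal.} 55 (2023).

\bibitem{KPW} I. Kim, N. Po\v z\'ar, B. Woodhouse, Singular limit of the porous medium equation with a drift, \emph{Adv. Math.} 349 (2019), 682--732.

\bibitem{MRS} B. Maury, A. Roudneff-Chupin, F. Santambrogio, A macroscopic crowd motion model of gradient flow type, \emph{Math. Models Methods Appl. Sci.} 20 (2010), 1787--1821.

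\bibitem{MRSV} B. Maury, A. Roudneff-Chupin, F. Santambrogio, J. Venel, Handling congestion in crowd motion modeling, \emph{Netw. Heterog. Media} 6 (2011), 485--519.

\bibitem{OR} S. Osher, J. Ralston, $L^1$ stability of travelling waves with applications to convective porous media flow, \emph{Comm. Pure Appl. Math.} 35 (1982), 737--749.

\bibitem{PSU} A. Petrosyan, H. Shahgholian, N. Uraltseva, \emph{Regularity of Free Boundaries in Obstacle-Type Problems}, Grad. Stud. Math. 136, Amer. Math. Soc., 2012.

\bibitem{St} G. Stampacchia, Problemi al contorno ellittici, con dati discontinui, dotati di soluzioni h\"olderiane, \emph{Ann. Mat. Pura Appl.} 51 (1960), 1--37.

\bibitem{Va} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
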